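\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ib}{\int_{-1}^1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]

\title{\bf A short proof of the blow-up rate at characteristic points for a 1-d wave equation with a logarithmic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider blow-up solutions of
$$\partial_t^2u-\partial_x^2u=|u|^{p-1}u\ln^a(2+u^2),\qquad x\in\R,$$
with $p>1$ and $a<0$. Hamza and Zaag recently proved that, at a characteristic point, each term of the energy in similarity variables is bounded, and that the quadratic and nonlinear parts converge. We give a short, self-contained proof of their theorem, in which no Lyapunov functional is constructed. In a light cone strictly below the blow-up graph, the quantity to be estimated is known to be finite, so the errors due to the lack of scaling invariance can be absorbed. A single oscillation estimate then yields both the uniform bound and the limits. The bound is explicit in terms of the initial data.
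\end{abstract}

\section{Introduction}

We are concerned with the rate at which solutions of the following problem blow up:
\begin{equation}\label{gen}
\left\{
\begin{array}{l}
\partial_t^2u=\partial_x^2u+f(u),\qquad f(u)=|u|^{p-1}u\ln^a(2+u^2),\\[2mm]
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1_{loc,u}(\R)\times L^2_{loc,u}(\R).
\end{array}
\right.
\end{equation}
Here $u$ is real valued, $p>1$, and the index $loc,u$ means that the norms on intervals of unit length are uniformly bounded.

By the local Cauchy theory and the finite speed of propagation, a blow-up solution lives on a maximal domain $\Omega=\{(x,t)\mid 0\le t<T(x)\}$, where $x\mapsto T(x)$ is $1$-Lipschitz (see Alinhac \cite{Al}). On each compact rectangle in $\Omega$, the pair $(u,\partial_tu)$ is continuous in time with values in $H^1\times L^2$. The graph of $T$ is the blow-up graph. One calls $x_0$ non-characteristic if $\Omega$ contains $\{t_0\le t<T(x_0)-\delta_0|x-x_0|\}$ for some $\delta_0\in(0,1)$ and $t_0<T(x_0)$, and characteristic otherwise.

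\medskip

For the pure power ($a=0$), Antonini and Merle \cite{AM} found a monotone energy in similarity variables, from which Merle and Zaag \cite{MZ03,MZ05} derived the blow-up rate. In one dimension, they showed in \cite[Proposition 3.5]{MZ07} that each term of this energy is bounded, even at characteristic points. This bound is the starting point of the decomposition into solitons in \cite{MZ12}.

For $a\neq0$ the scaling invariance is lost, and the energy identity contains error terms. Hamza and Zaag \cite{HZ20,HZ21} obtained the rate at non-characteristic points by correcting the energy into a Lyapunov functional, along the lines of their work \cite{HZ12}. Their argument uses a covering technique. In \cite{HZ26} they dispensed with the covering when $a<0$, and so reached characteristic points. Our aim is to give a simpler proof of that result.

\medskip

Fix $x_0\in\R$. As in \cite{HZ26}, we assume that
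\begin{equation}\label{small}
T(x_0)\le T_*,
\end{equation}
where $T_*=T_*(p,a)\le e^{-3}$ is a small constant, chosen in Subsection \ref{sub22}. A translation in time always brings us to this situation. Set
$$\alpha=\frac2{p-1},\qquad \rho(y)=(1-y^2)^\alpha,\qquad \phi(s)=e^{\alpha s}s^{-\frac a{p-1}},\qquad \beta=\frac{\phi'}{\phi}=\alpha-\frac{a}{(p-1)s}.$$
For $0<T_0\le T(x_0)$, the similarity variables are
\begin{equation}\label{scaling}
y=\frac{x-x_0}{T_0-t},\qquad s=-\ln(T_0-t),\qquad u(x,t)=\phi(s)\,w_{x_0,T_0}(y,s).
\end{equation}
For $|y|<1$ and $s\ge-\ln T_0$, the function $w=w_{x_0,T_0}$ solves
\begin{equation}\label{eqw}
\partial_s^2w=\frac1\rho\partial_y\big(\rho(1-y^2)\partial_yw\big)-\alpha(\alpha+1)w-(2\alpha+1)\partial_sw-2y\partial^2_{ys}w+g(s,w)+R,
\end{equation}
where
\begin{align*}
g(s,z)&=s^{-a}|z|^{p-1}z\ln^a(2+\phi^2z^2),\\
R&=\frac{a\alpha}{s}(\partial_sw+y\partial_yw)+\Big(\frac{a(p+3)}{(p-1)^2s}-\frac{a(p+a-1)}{(p-1)^2s^2}\Big)w.
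\end{align*}
The two quantities of interest are
\begin{align*}
E_+(s)&=\frac12\ib\Big((\partial_sw)^2+(1-y^2)(\partial_yw)^2+\alpha(\alpha+1)w^2\Big)\rho\dd y,\\
E_-(s)&=\ib w\,g(s,w)\rho\dd y=\frac1{s^a}\ib|w|^{p+1}\ln^a(2+\phi^2w^2)\rho\dd y.
\end{align*}
Note that $\frac12\alpha(\alpha+1)=\frac{p+1}{(p-1)^2}$. We prove \cite[Theorem 1]{HZ26} in the following form.

\begin{thm}[Blow-up rate for equation \eqref{gen}]\label{t1}
Let $p>1$ and $a\le0$. Let $u$ be a blow-up solution of \eqref{gen}, and let $x_0$ be a point, characteristic or not, at which \eqref{small} holds. Put $w=w_{x_0,T(x_0)}$ and
$$M=1+\frac1{T(x_0)}\|(u_0,u_1)\|^2_{H^1\times L^2(x_0-T(x_0),\,x_0+T(x_0))}.$$
Then, for all $s\ge-\ln T(x_0)$,
\begin{equation}\label{bound}
\ib\Big((\partial_sw)^2+(1-y^2)(\partial_yw)^2+w^2+\frac1{s^a}|w|^{p+1}\ln^a(2+\phi^2w^2)\Big)\rho\dd y\le CM^{\frac{p+1}2},
\end{equation}
where $C=C(p,a)$. Moreover, there is $E_\infty\ge0$ such that
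\begin{equation}\label{limits}
E_+(s)\to\frac{p+1}{p-1}E_\infty\quad\text{and}\quad E_-(s)\to\frac{2p+2}{p-1}E_\infty\qquad\text{as }s\to\infty.
\end{equation}
\end{thm}

\begin{nb}
In \cite{HZ26}, the bound \eqref{bound} is stated for $s\ge2-\ln T(x_0)$, with an unspecified constant depending on the same quantities. The case $a>0$ is left open there, and is not treated here.
\end{nb}

\begin{nb}[Comparison of the proofs]
The proof in \cite{HZ26} expands the primitive of $f$ into three terms, constructs a corrected energy, and shows that it is monotone and nonnegative. Time averages are then bounded through ten auxiliary inequalities, several of them adapted from \cite{MZ03,MZ05}. Pointwise bounds in time for weighted $L^2$ and $L^{p+1}$ norms follow, and the limits require a further selection of good times.

Here, one absorption step (Subsection \ref{sub22}) replaces the corrected energy, its monotonicity, its positivity and the auxiliary inequalities. One estimate, \eqref{osc}, takes us from time averages to both \eqref{bound} and \eqref{limits}. The expansion is avoided by differentiating $g$ rather than its primitive (Lemma \ref{lemg}). Apart from the Cauchy theory, the only result we quote is the Sobolev embedding on a planar strip.
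\end{nb}

\begin{nb}[Borrowed ideas]
The multipliers $\rho\,\partial_sw$ and $\rho w$ are those of \cite{AM,MZ03}. Lowering the vertex of the cone goes back to the blow-up criterion of \cite{AM}. It is used in \cite{HZ26}, together with dominated convergence, to prove positivity. The observation that $a<0$ gives the main error term a favorable sign is also taken from \cite{HZ26}. For the substitution $y=\tanh\xi$, see \cite{MZ07,HZ26}; the latter paper combines it with the space-time Sobolev embedding. Inserting that embedding directly into the identity for the quadratic energy follows the treatment of the damped Klein--Gordon equation by C\^ote, Martel and Yuan \cite[Section 2.2]{CMY}, who build on \cite{Ca,BRS}.
\end{nb}

From now on $a\le0$ and $x_0=0$, and we write $T=T(0)$. The letter $C$ stands for positive constants that depend only on $p$ and $a$. In particular, they do not depend on $T_0$ or on the choice of $T_*\le e^{-3}$.

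Section \ref{sec2} bounds the time averages of $E_+$ when $T_0<T$. Section \ref{sec3} deduces Theorem \ref{t1}. Two elementary computations are left to the appendix.

\section{Energy bounds for the solution of (\ref{eqw}) below the blow-up graph}\label{sec2}

In this section we fix $T_0\in[T/2,T)$, and write $w=w_{0,T_0}$ and $s_0=-\ln T_0\ge3$. With $G(s,z)=\int_0^zg(s,\zeta)\dd\zeta\ge0$, we introduce the functionals
\begin{align*}
P(s)&=\ib G(s,w)\rho\dd y,& E&=E_+-P,\\
D(s)&=\ib(\partial_sw)^2\frac{\rho}{1-y^2}\dd y,& X&=(p-1)E_+-(p+1)E.
\end{align*}
Thus $E$ is the natural energy and $D$ is its dissipation, while $X$ measures the distance to the partition of energy in \eqref{limits}. Our goal is the following.

\begin{prop}[Bounds on time averages]\label{prop2}
If $T_*$ is small enough, the quantities
$$A=\sup_{s\ge s_0}\int_s^{s+1}(1+E_+)\dd\tau,\qquad B=\int_{s_0}^\infty\big(|E'|+\alpha D\big)\dd\tau$$
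satisfy $A+B+\sup_{s\ge s_0}|E(s)|\le CM$.
\end{prop}

In the first subsection we check that $A$ is finite and derive the two basic estimates. In the second we combine them.

\subsection{Energy and virial estimates}

Since $T_0<T$, the closed cone $\{t\ge0,\ |x|\le T_0-t\}$ is a compact subset of $\Omega$. Hence $u$ is bounded on it, and the $H^1\times L^2$ norms of $(u,\partial_tu)$ on its sections are bounded. These bounds depend on $T_0$, and will only be used qualitatively.

\begin{lem}\label{lem0}
We have $E_+(s_0)\le CM$ and $A<\infty$, and $E(s)\to0$ as $s\to\infty$.
\end{lem}

\begin{proof}
Let $r=T_0-t=e^{-s}$ and $F(u)=\int_0^uf$. By \eqref{scaling}, $\phi\,\partial_yw=ru_x$ and $\phi\,\partial_sw=ru_t-xu_x-\beta u$. Therefore
\begin{equation}\label{phys}
E_+=\frac1{2r\phi^2}\int_{-r}^re_r\,\rho\Big(\frac xr\Big)\dd x,\qquad P=\frac r{\phi^2}\int_{-r}^rF(u)\rho\Big(\frac xr\Big)\dd x,
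\end{equation}
where $e_r=(ru_t-xu_x-\beta u)^2+(r^2-x^2)u_x^2+\alpha(\alpha+1)u^2$. As $\beta$ is bounded, for $|x|\le r$ we have $C^{-1}q_r\le e_r\le Cq_r$, with
\begin{equation}\label{q}
q_r=(ru_t-xu_x)^2+(r^2-x^2)u_x^2+u^2=r^2(u_t^2+u_x^2)-2rxu_tu_x+u^2.
\end{equation}
It follows that
$$E_+\le\frac C{\phi^2}\int_{-r}^r\Big(r(u_t^2+u_x^2)+\frac{u^2}r\Big)\dd x.$$
At $t=0$ this is at most $CM$, because $\phi\ge1$ and $T/2\le r\le1$. The last integral, and the one giving $P$ in \eqref{phys}, are bounded for $t\in[0,T_0)$. Since $\phi\to\infty$, both $E_+$ and $P$ are bounded and tend to $0$.
\end{proof}

We shall use the dual norms $\|h\|_\pm^2=\ib h^2(1-y^2)^{\pm1}\rho\dd y$. They satisfy $|\ib hk\rho\dd y|\le\|h\|_+\|k\|_-$ and $\|h\|_+\le\|h\|_-$, and $D=\|\partial_sw\|_-^2$. From the definitions of $E_+$ and $R$, and from Lemma \ref{lemH} for the term $\|w\|_-$, we get
\begin{equation}\label{norms}
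\|\partial_sw\|_++\|\partial_yw\|_++\|w\|_-+s\|R\|_+\le C\sqrt{E_+}.
\end{equation}

Let $J=\ib w\,\partial_sw\,\rho\dd y$. We multiply \eqref{eqw} by $\rho\,\partial_sw$ and by $\rho w$, and integrate by parts, using $\rho(\pm1)=0$ and $(y\rho)'=\big(2\alpha+1-\frac{2\alpha}{1-y^2}\big)\rho$. Writing $g$ for $g(s,w)$, we find
\begin{align}
E_+'&=-2\alpha D+\ib(g+R)\,\partial_sw\,\rho\dd y,\label{id1}\\
J'&=-2E_++\ib(g+R)w\rho\dd y\nonumber\\
&\qquad+\ib\partial_sw\Big(2\partial_sw+2y\partial_yw+(2\alpha+1)w-\frac{4\alpha w}{1-y^2}\Big)\rho\dd y.\label{id2}
\end{align}

To justify these identities, mollify $u$ in $x$ near the closed cone. This produces $C^2$ solutions $w_\varepsilon$ of \eqref{eqw}, with $g$ replaced by a source $g_\varepsilon$. On bounded time intervals, $g_\varepsilon\to g$ uniformly, and $(w_\varepsilon,\partial_sw_\varepsilon)\to(w,\partial_sw)$ uniformly in $H^1\times L^2(-1,1)$. By linearity, \eqref{id1} applies to $w_\varepsilon-w_{\varepsilon'}$, and shows that $\partial_sw_\varepsilon$ also converges for the norm $\|\cdot\|_-$, locally in $L^2$ in time. Hence $D$ is locally integrable, $E_+$ and $J$ are locally absolutely continuous, and \eqref{id1}--\eqref{id2} hold almost everywhere.

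\begin{lem}[Energy estimate]\label{lem1}
For all $s'\ge s\ge s_0$,
\begin{equation}\label{energy}
\int_s^{s'}\big(|E'|+\alpha D\big)\dd\tau\le2\big(E(s)-E(s')\big)+\frac{CA}s.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{id1}, \eqref{norms} and \eqref{g2},
$$E'=-2\alpha D+\ib R\,\partial_sw\,\rho\dd y-\ib(\partial_sG)(s,w)\rho\dd y\le-2\alpha D+\frac Cs\sqrt{DE_+}+\frac C{s^2}.$$
Thus $E'+\alpha D\le h$, where $h=C(1+E_+)/s^2$. This gives $\alpha D\le h-E'$ and $|E'|\le2h-E'$. We add these two inequalities and integrate, noting that
$$\int_s^\infty h\dd\tau\le CA\sum_{k\ge0}\frac1{(s+k)^2}\le\frac{CA}s.$$
This proves \eqref{energy}.
\end{proof}

\begin{lem}[Virial estimate]\label{lem2}
Let $s_0\le s_1<s_2$, and let $\chi:[s_1,s_2]\to[0,1]$ be $1$-Lipschitz with $\chi(s_2)=0$. Then
\begin{equation}\label{virial}
\Big|\int_{s_1}^{s_2}\chi X\dd\tau\Big|\le C\chi(s_1)E_+(s_1)+C\int_{s_1}^{s_2}\Big(\sqrt{DE_+}+\frac{1+E_++|E|}\tau\Big)\dd\tau.
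\end{equation}
\end{lem}

\begin{proof}
By \eqref{id2} and \eqref{norms}, $|J'-(E_--2E_+)|\le C\sqrt{DE_+}+CE_+/s$. By \eqref{g3},
\begin{equation}\label{EP}
0\le(p+1)P-E_-\le\frac Cs(1+P).
\end{equation}
Since $P=E_+-E$ and $(p+1)P-2E_+=X$, we obtain
$$|J'-X|\le C\sqrt{DE_+}+\frac Cs(1+E_++|E|).$$
Finally, $\int_{s_1}^{s_2}\chi J'=-\chi(s_1)J(s_1)-\int_{s_1}^{s_2}\chi'J$. We use $|J|\le CE_+$ in the first term and $|J|\le C\sqrt{DE_+}$ in the second.
\end{proof}

\subsection{The absorption argument}\label{sub22}

\begin{proof}[Proof of Proposition \ref{prop2}]
Take $s=s_0$ in \eqref{energy} and let $s'\to\infty$. By Lemma \ref{lem0}, $E(s_0)\le E_+(s_0)\le CM$ and $E(s')\to0$. Hence
\begin{equation}\label{B}
\sup_{s\ge s_0}|E(s)|\le B\le C\Big(M+\frac A{s_0}\Big).
\end{equation}
Next, given $s\ge s_0$, apply \eqref{virial} with
$$s_1=\max(s_0,s-1),\qquad s_2=s+2,\qquad\chi(\tau)=\min(1,\ \tau-s+1,\ s+2-\tau).$$
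Then $\chi=1$ on $[s,s+1]$ and $s_2-s_1\le3$, and $\chi(s_1)=0$ unless $s_1=s_0$. By the Cauchy--Schwarz inequality,
$$(p-1)\int_s^{s+1}E_+\dd\tau\le\int_{s_1}^{s_2}\chi\big(X+(p+1)E\big)\dd\tau\le C\Big(M+\sqrt{AB}+\frac A{s_0}+B\Big).$$
We take the supremum over $s$, and use Young's inequality and \eqref{B}. This yields
$$A\le\frac A2+C_0\Big(M+\frac A{s_0}\Big),\qquad C_0=C_0(p,a).$$
We now fix $T_*=\exp(-\max(3,4C_0))$, so that $C_0/s_0\le1/4$. Since $A$ is finite, we conclude that $A\le4C_0M$. The other bounds follow from \eqref{B}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec3}

We proceed in three steps. We first remove the time averages, still with $T_0<T$. We then let $T_0\to T$, and finally $s\to\infty$.

\subsection{Estimates at a fixed time}

\begin{prop}\label{prop3}
Let $T_0\in[T/2,T)$. For all $s\ge-\ln T_0$ and $s'>s+1$,
\begin{gather}
E_+(s)+P(s)\le CM^{\frac{p+1}2},\label{p1}\\
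E(s')+\frac{X(s)^2}{CM^p}\le E(s)+\frac{CM}s.\label{p2}
\end{gather}
\end{prop}

\begin{proof}
Set $\bar w(\xi,\tau)=\rho(y)^{1/2}w(y,\tau)$ with $y=\tanh\xi$, and $S=\R\times(s,s+1)$. Since $\mathrm{d}\xi=\mathrm{d}y/(1-y^2)$ and $\rho^{p-1}=(1-y^2)^2$,
$$\int_\R(\partial_s\bar w)^2\dd\xi=D,\qquad\int_\R|\bar w|^{2p}\dd\xi=\big\||w|^p\big\|_+^2.$$
Lemma \ref{lemH} and Proposition \ref{prop2} therefore give $\|\bar w\|_{H^1(S)}^2\le C(A+B)\le CM$. Recall that $H^1(S)$ embeds continuously in $L^q(S)$ for $2\le q<\infty$ \cite[Theorem 4.12]{AF}. Taking $q=2p$, and using \eqref{g1} and \eqref{norms}, we get
$$\int_s^{s+1}\|g+R\|_+^2\dd\tau\le CM^p.$$
Define $\delta\ge0$ by $\delta^2=\int_s^{s+1}(|E'|+\alpha D)\dd\tau$, so that $\delta^2\le B\le CM$. From \eqref{id1} and the Cauchy--Schwarz inequality, we obtain the oscillation estimate
\begin{equation}\label{osc}
\int_s^{s+1}\big(|E_+'|+|E'|\big)\dd\tau\le2\delta^2+CM^{\frac p2}\delta\le CM^{\frac p2}\delta.
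\end{equation}

\noindent\emph{Proof of \eqref{p1}.} The mean of $E_+$ over $[s,s+1]$ is at most $A$. So \eqref{osc} gives $E_+(s)\le A+CM^{p/2}\delta\le CM^{(p+1)/2}$. Moreover, $P=E_+-E\le E_++CM$.

\smallskip
\noindent\emph{Proof of \eqref{p2}.} Apply \eqref{virial} on $[s,s+1]$ with $\chi(\tau)=\min(\tau-s,\,s+1-\tau)$. By Proposition \ref{prop2},
$$\Big|\int_s^{s+1}\chi X\dd\tau\Big|\le CM^{\frac12}\delta+\frac{CM}s.$$
We have $\int_s^{s+1}\chi=1/4$, and by \eqref{osc} the oscillation of $X$ on $[s,s+1]$ is at most $CM^{p/2}\delta$. Hence $|X(s)|\le CM^{p/2}\delta+CM/s$, and so
$$\frac{X(s)^2}{CM^p}\le\frac{\delta^2}2+\frac Ms.$$
By \eqref{energy}, $\delta^2/2\le E(s)-E(s')+CM/s$, and \eqref{p2} follows.
\end{proof}

\subsection{Uniform boundedness up to the blow-up time}

We claim that \eqref{p1} and \eqref{p2} remain true for $T_0=T$. Fix $t\in[0,T)$ and let $T_0\uparrow T$. Then $r=T_0-t$ increases to $\bar r=T-t$, and $s$, $\phi$ and $\beta$ converge. We pass to the limit in \eqref{phys}, extending the integrands by zero for $r\le|x|<\bar r$.

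The integral giving $P$ converges by monotone convergence. In the integral giving $E_+$, the integrand tends almost everywhere to $e_{\bar r}\,\rho(x/\bar r)$, which is integrable by \eqref{p1} and Fatou's lemma. By \eqref{q},
$$\partial_rq_r=2r(u_t^2+u_x^2)-2xu_tu_x\ge0\qquad\text{for }r\ge|x|.$$
Hence $e_r\,\rho(x/r)\le Ce_{\bar r}\,\rho(x/\bar r)$, and dominated convergence applies.

Thus, at each fixed $t$, the values of $E_+$ and $P$ converge to those for $T_0=T$, and so do the values of $E$ and $X$. If two times $t<t'$ satisfy $s'>s+1$ for $T_0=T$, they also do so for $T_0$ close to $T$. This proves the claim.

From now on $T_0=T$. Inequality \eqref{EP} still holds, since it is obtained by integrating the pointwise bound \eqref{g3}. In particular $E_-\le(p+1)P$, and \eqref{bound} follows from \eqref{p1}.

\subsection{Convergence of the two parts of the energy}

The function $E$ is bounded by \eqref{p1}. By \eqref{p2}, $\limsup_{s'\to\infty}E(s')\le E(s)+CM/s$ for every $s$. Hence $\limsup E\le\liminf E$, and $E$ has a finite limit $E_\infty$. Taking $s'=s+2$ in \eqref{p2}, we see that $X(s)\to0$, that is,
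$$E_+(s)\to\frac{p+1}{p-1}E_\infty.$$
As $E_+\ge0$, this forces $E_\infty\ge0$. Finally $P=E_+-E\to\frac2{p-1}E_\infty$, so \eqref{EP} gives $E_-(s)\to\frac{2p+2}{p-1}E_\infty$. This establishes \eqref{limits}, and Theorem \ref{t1} is proved.\qed

\appendix
\section{Two elementary lemmas}

The first lemma contains all the estimates on the nonlinearity that we need.

\begin{lem}\label{lemg}
Let $a\le0$. For all $s\ge3$ and $z\in\R$,
\begin{gather}
|g(s,z)|\le C(1+|z|^p),\label{g1}\\
\partial_sG(s,z)\ge-\frac C{s^2},\label{g2}\\
0\le(p+1)G(s,z)-zg(s,z)\le\frac Cs\big(1+G(s,z)\big).\label{g3}
\end{gather}
\end{lem}

\begin{proof}
By parity we may take $z>0$. Put $b=-a\ge0$, $\Lambda=\ln(2+\phi^2z^2)$ and $\theta=\phi^2z^2/(2+\phi^2z^2)\in(0,1)$. Then
$$g=z^p(s/\Lambda)^b,\qquad z\partial_z\Lambda=2\theta,\qquad\partial_s\Lambda=2\beta\theta.$$
Since $\ln s\ge1$, we have $\ln\phi\ge\beta s\ge\alpha s$, and so
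\begin{equation}\label{Lam}
2\alpha s\le2\beta s\le\Lambda+2\ln(1/z).
\end{equation}
Differentiating $g$, and using \eqref{Lam} in the second line, we find
\begin{gather}
0\le pg-z\partial_zg=2b\theta\,\frac g\Lambda\le2b\,\frac g\Lambda,\label{dz}\\
-\partial_sg=\frac{b(2\beta s\theta-\Lambda)}s\,\frac g\Lambda\le\frac{2b\ln(1/z)}s\,\frac g\Lambda.\label{ds}
\end{gather}
\begin{itemize}
\item If $z\ge1$, then $s/\Lambda\le C$ by \eqref{Lam}. Hence $g\le Cz^p$ and $g/\Lambda\le Cg/s$, and \eqref{ds} gives $-\partial_sg\le0$.
\item If $z<1$, then \eqref{Lam} and $\Lambda\ge\ln2$ give $s/\Lambda\le C(1+\ln(1/z))$. The function $z^p(1+\ln(1/z))^{b+2}$ is bounded on $(0,1)$. Hence $g\le C$ and $g/\Lambda\le C/s$, and \eqref{ds} gives $-\partial_sg\le C/s^2$.
\end{itemize}
This proves \eqref{g1}, and \eqref{g2} follows by integration in $z$. In both cases $g/\Lambda\le\frac Cs(g+\mathbf 1_{\{z<1\}})$. Since $\partial_z\big((p+1)G-zg\big)=pg-z\partial_zg$, integrating \eqref{dz} gives \eqref{g3}.
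\end{proof}

The second lemma is an identity which contains the one-dimensional Hardy inequality of \cite{MZ03,MZ07}.

\begin{lem}\label{lemH}
Let $h\in H^1(-1,1)$, and set $\bar h(\xi)=\rho(y)^{1/2}h(y)$ with $y=\tanh\xi$. Then $\|h\|_-^2=\int_\R\bar h^2\dd\xi$ and
$$\int_\R\big((\bar h')^2+\alpha^2\bar h^2\big)\dd\xi=\ib\big((1-y^2)(h')^2+\alpha(\alpha+1)h^2\big)\rho\dd y.$$
\end{lem}

\begin{proof}
The first identity follows from $\mathrm{d}\xi=\mathrm{d}y/(1-y^2)$. Since $\bar h'=\rho^{1/2}\big((1-y^2)h'-\alpha yh\big)$, the left-hand side of the second equals
$$\ib\Big((1-y^2)(h')^2-\alpha y(h^2)'+\alpha^2\frac{1+y^2}{1-y^2}h^2\Big)\rho\dd y.$$
After an integration by parts, the middle term becomes $\ib\big(\alpha-\frac{2\alpha^2y^2}{1-y^2}\big)h^2\rho\dd y$. The coefficients of $h^2\rho$ then add up to $\alpha+\alpha^2$.
\end{proof}

\end{document}
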